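# A compactness criterion for the ample cones of Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a real ample class on a Calabi–Yau manifold of arbitrary dimension is comparable to a polarisation of bounded degree. In Section 1 we show that a small Seshadri constant produces a subsheaf of the tangent bundle of almost zero degree. In Section 2 we bound prime divisors by means of Wronskians. In Section 3 we compare the Hodge norm with the norm defined by the pseudo-effective cone. In Section 4 we deduce a Mahler-type criterion for a set of ample classes to be relatively compact modulo automorphisms. We also show that, apart from those of quotient type, the Calabi–Yau structures on a fixed manifold with a Kähler class in a given compact part of the index cone form a bounded family. Section 5 determines the nef cone for Type A in all dimensions.

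**Contents**

- §0. Introduction
- §1. Small Seshadri constants
- §2. Prime divisors
- §3. Comparison of the two norms
- §4. Boundedness and the cone conjecture
- §5. Calabi–Yau manifolds of Type A

## §0. Introduction

A *Calabi–Yau manifold* is here a smooth complex projective variety $X$ of dimension $n\ge3$ with $\mathcal O_X(K_X)\simeq\mathcal O_X$ and $h^1(\mathcal O_X)=0$. We call $X$ *of quotient type* if it is birational to a variety with canonical singularities and trivial canonical class having a quasi-étale cover which is an abelian variety or a non-trivial product.

Oguiso and Sakurai [OS] proved that a Calabi–Yau threefold has finitely many $c_2$-contractions up to isomorphism. This is evidence for Morrison's cone conjecture [Mo], which predicts a rational polyhedral fundamental domain for $\operatorname{Aut}(X)$ on the rational hull of the ample cone. A related question of Wilson [Wi] asks whether the intersection form and $c_2$ determine $X$ up to finitely many families.

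Both problems have positive answers once an *integral* polarisation of bounded degree is given. Boundedness is then Matsusaka's theorem, extended to nef and big divisors by Birkar [Bi2]. Finiteness modulo automorphisms is the following result, due to Szendrői [Sz] for threefolds.

**Theorem ([Se, Theorem A]).** *On a Calabi–Yau manifold $X$, the integral ample classes of a given volume form finitely many $\operatorname{Aut}(X)$-orbits.*

The difficulty is to find such a polarisation near a given real ample class. The ample cone may be very narrow, and nearby lattice points are not evidently even effective. We overcome this in every dimension, under conditions which are also necessary.

Let $\alpha$ be a real ample class which is *normalised*, that is, $\alpha^n=1$. The *Hodge norm* on $N^1(X)_{\mathbb R}$ is given by
$$\|\eta\|^2=2(\eta\cdot\alpha^{n-1})^2-\eta^2\cdot\alpha^{n-2}.$$
Let $\varepsilon(\alpha)$ be the Seshadri constant of $\alpha$ at a very general point. For $R\ge1$ we consider three conditions.

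- **(L)** $\rho(X)\le R$, and $N^1(X)_{\mathbb R}$ is spanned by integral classes of Hodge norm at most $R$.
- **(S)** $\varepsilon(\alpha)\ge 1/R$.
- **(T)** $c_2(X)\cdot\alpha^{n-2}\le R$, and every non-zero integral class has Hodge norm at least $1/R$.

We write $u\le v$ if $v-u$ is pseudo-effective.

**Theorem (0.1).** *There is a constant $C=C(n,R)$ with the following property. If a normalised ample class $\alpha$ on a Calabi–Yau $n$-fold $X$ satisfies (L) and (S), then there is an ample line bundle $A$ with $C^{-1}\alpha\le A\le C\alpha$. In particular, these $X$ form a bounded family.*

Outside the quotient type, the hypotheses can be made purely numerical.

**Theorem (0.2).** *If $X$ is not of quotient type and $\alpha$ satisfies (L) and (T), then $\varepsilon(\alpha)\ge c(n,R)>0$.*

Let $M$ be a closed oriented $2n$-manifold with $b_1(M)=0$. Its *index cone* is the set of $\alpha\in H^2(M,\mathbb R)$ such that $\alpha^n>0$ and the form $\eta^2\alpha^{n-2}$ has signature $(1,b_2-1)$.

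**Corollary (0.3).** *Let $\Sigma$ be a compact subset of the index cone. The Calabi–Yau structures on $M$ which are not of quotient type and have a Kähler class in $\Sigma$ form a bounded family.*

No assumption is made on the Picard number, on flops or on rigid divisors. For a fixed manifold we obtain an analogue of Mahler's compactness criterion.

**Theorem (0.4).** *Let $X$ be a Calabi–Yau manifold.*

(I) *For a set $\Omega$ of normalised ample classes, the following are equivalent.*

1. *$\Omega\subset\operatorname{Aut}(X)\cdot\Pi$ for a rational polyhedral cone $\Pi$ spanned by nef and big classes.*
2. *There is an $R$ such that every $\alpha\in\Omega$ satisfies (L) and (S).*

(II) *Assume that $X$ is not of quotient type, and that every integral pseudo-effective class is big or has zero positive part in its divisorial Zariski decomposition. Then Morrison's conjecture holds for $X$ if and only if all normalised ample classes satisfy (L) for one $R$.*

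For the extreme case of quotient type we extend [OS, Theorem (0.1)(IV)] to all dimensions.

**Theorem (0.5).** *Let $X$ be a Calabi–Yau $n$-fold which is an étale quotient of an abelian variety and has no holomorphic $p$-forms for $0<p<n$. Then $\rho(X)\le n$, the nef cone is a simplicial cone spanned by semi-ample classes, and $\operatorname{Aut}(X)$ is finite.*

These results do not settle either problem in full. We do not prove that (L) holds uniformly, and (0.3) says nothing at the boundary of the index cone.

Among recent results, [B1] and [B2] study boundedness of threefolds in terms of the cubic form. Xu [Xu] proves the cone conjecture for rationally connected pairs, assuming good minimal models. The paper [NC] treats deformation finiteness under metric non-collapsing, which we do not assume.

Section 1 uses the differentiation argument of Ein, Küchle and Lazarsfeld [EKL], with a gap argument of the kind found in [HK], [Na] and [AI]. In Section 3 we exchange the factors of an intersection product one at a time, correcting by divisors at each step. This idea comes from the work of Shenfeld and van Handel [SvH] on the Alexandrov–Fenchel inequality. The Wronskian estimate (2.1) is what keeps the correcting divisors bounded.

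### Notation and conventions

We put $\deg\eta=\eta\cdot\alpha^{n-1}$, and take slopes with respect to this degree. We recall that $\Omega^1_X$ is semistable of degree zero, by Yau's theorem.

Besides the Hodge norm we use the norm
$$|\eta|=\inf\{t>0: -t\alpha\le\eta\le t\alpha\}.$$

Positive constants $c,C$ may change from line to line. They depend only on $n$ and, where it occurs, on $R$.

The quantities in (L), (S) and (T) are continuous in $\alpha$. In proving (0.1) and (0.2) we may therefore double $R$ and assume that $L=m\alpha$ is a very ample line bundle for some real $m>0$. We assume this in Sections 1–3. We write $\bar k=km$, so that $kL=\bar k\alpha$, and $\varepsilon=\varepsilon(\alpha)$.

## §1. Small Seshadri constants

**(1.1)** Let $\mathcal K_i$ be the kernel of the jet map $H^0(X,kL)\otimes\mathcal O_X\to J^{i-1}(kL)$, where $J^{-1}=0$. Put
$$\mathcal G_i=\mathcal K_i/\mathcal K_{i+1}\subset\operatorname{Sym}^i\Omega^1_X\otimes kL.$$
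Since the $\mathcal K_i$ filter a trivial bundle, $\sum_i\deg\mathcal G_i=0$.

Let $T$ be the tangent space at the geometric generic point of $X$, and trivialise $L$ at the generic point. The fibre of $\bigoplus_i\mathcal G_i$ is then a graded space $G^k$ of polynomials on $T$, with the following properties.

1. $\dim G^k=h^0(kL)\sim\bar k^n/n!$, and the degrees occurring in $G^k$ are $O(k)$.
2. $G^kG^l\subset G^{k+l}$, and $G^1$ contains all polynomials of degree at most one.
3. $G^k$ is stable under $\partial_v$ for every $v\in T$.

For (3), take a family of sections $s(x,y)$ with leading form $f$ along the diagonal $y=x$. Differentiating in the parameter $x$ in the direction $v$ gives the term $-\partial_vf$ in the next lower degree.

For a valuation given by a monomial order, the Newton–Okounkov body of $(G^k)_k$, normalised by $\bar k$, has volume $1/n!$. The exponents divided by $\bar k$ become equidistributed in this body (see [LM]).

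For $v\in T\setminus\{0\}$ put
$$d(v)=\sup\{j/\bar k:\ \partial_v^jf\ne0\text{ for some }k\text{ and }f\in G^k\}.$$
This function is positive, finite and invariant under scaling and Galois conjugation. It satisfies $d(v+v')\le d(v)+d(v')$. Define successively
$$d_j=\inf\{d(v):v\notin\langle v_1,\dots,v_{j-1}\rangle\},$$
and choose $v_j\notin\langle v_1,\dots,v_{j-1}\rangle$ with $d(v_j)\le2d_j$. Then $0<d_1\le\dots\le d_n$. Let $x_1,\dots,x_n$ be the dual coordinates. Every element of $G^k$ has degree at most $2d_j\bar k$ in $x_j$.

**Lemma (1.2).** *Let $T'\subset T$ be a subspace with $d(v)>t$ for all non-zero $v\in T'$. For large $k$, the restriction of $G^k$ to $T'$ contains all polynomials of degree at most $t\bar k$.*

*Proof.* Given $v\in T'\setminus\{0\}$, choose a form $f\in G^k$ with $\partial_v^jf\neq0$ and $j>t\bar k$. Some derivative $g$ of $f$ has degree exactly $j$ and $\partial^j_vg\ne0$. Thus $g(v)\ne0$.

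Finitely many such forms have no common zero on $T'\setminus\{0\}$. Take powers to equalise $k$, and then derivatives to equalise the degrees, using Euler's formula. We obtain forms in one $G^k$, of one degree $e>t\bar k$, with no common zero on $T'\setminus\{0\}$.

The polynomial ring of $T'$ is a finite module over the algebra they generate, say with generators of degree at most $N$. Hence $G^{ak+N}|_{T'}$ contains all polynomials of degree at most $ae$. Let $a\to\infty$. ∎

**Lemma (1.3).** *We have $d_1\le\varepsilon$ and $2^{-n}/n!\le d_1\cdots d_n\le1$.*

*Proof.* By (1.2) with $T'=T$, for $t<d_1$ and large $k$ the bundle $kL$ separates $\lfloor t\bar k\rfloor$-jets at a general point. Hence $d_1\le\varepsilon$.

The bounds on the degrees in the $x_j$ give the lower bound for the product.

For the upper bound, apply (1.2) to $\langle v_j,\dots,v_n\rangle$, on which $d\ge d_j$. It shows that the body for the lexicographically lowest monomial contains $0$ and the points $d_je_j$. Its volume is $1/n!$, so $d_1\cdots d_n\le1$. ∎

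**Proposition (1.4).** *If $\varepsilon<c(n)$, there is a saturated subsheaf $0\ne\mathcal F\subsetneq T_X$ such that $D=-c_1(\mathcal F)$ is pseudo-effective and*
$$\deg D\le C\varepsilon^{1/(n-1)}.$$

*Proof.* Put $w=d_n$ and $\theta_j=d_j/w$. By (1.3), $w\ge c\,\varepsilon^{-1/(n-1)}$. In particular $\theta_1$ is small.

Let $\kappa=\kappa(n)>0$ be a small constant, to be fixed below. Let $r<n$ be the largest index with $\theta_r\le\kappa\theta_{r+1}^n$. Such an index exists if $\varepsilon$ is small enough. By maximality, $\theta:=\theta_{r+1}$ is bounded below in terms of $\kappa$ and $n$.

On $\langle v_1,\dots,v_r\rangle$ we have $d\le2rd_r<d_{r+1}$, and outside this subspace $d\ge d_{r+1}$. The subspace is therefore Galois invariant, and defines a saturated subsheaf $\mathcal F$. Let $\mathcal N\subset\Omega^1_X$ be its annihilator and put $\mathcal Q=\Omega^1_X/\mathcal N$. Then $D=c_1(\mathcal Q)$. When $K_X$ is pseudo-effective, so is the determinant of every torsion-free quotient of $\Omega^1_X$ [CP]. Hence $D$ is pseudo-effective.

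Put $\delta=\deg D$. Let $\mathcal N_1,\dots,\mathcal N_s$ be the Harder–Narasimhan quotients of $\mathcal N$, in order of decreasing slope. Semistability of $\Omega^1_X$ gives
$$\mu(\mathcal N_l)\le0,\qquad \mu(\mathcal N_s)\le-\delta/n,\qquad\mu_{\max}(\mathcal Q)\le\delta.$$
Outside codimension two, $\operatorname{Sym}^i\Omega^1_X\otimes kL$ has a filtration with quotients
$$\operatorname{Sym}^{a_0}\mathcal Q\otimes\operatorname{Sym}^{a_1}\mathcal N_1\otimes\dots\otimes\operatorname{Sym}^{a_s}\mathcal N_s\otimes kL.$$
Their maximal slopes are at most $\bar k+(a_0-a_s/n)\delta$. Intersect this filtration with the $\mathcal G_i$ and use $\sum\deg\mathcal G_i=0$. We get
$$0\le\bar k+(\langle a_0\rangle-\langle a_s\rangle/n)\,\delta,\tag{$*$}$$
where $\langle\ \rangle$ is the mean weighted by the ranks of the induced quotients.

To estimate the means, use $x_1,\dots,x_r$ and an adapted basis of $\mathcal N$ as coordinates, with a monomial order refining the filtration. The corresponding body lies in
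$$\prod_{j\le r}[0,2d_j]\times[0,2nw]^{n-r}.$$
Let $\ell$ be the maximum on the body of a coordinate belonging to $\mathcal N_s$. By (1.3),
$$\frac1{n!}\le C\,d_1\cdots d_r\,w^{n-r-1}\ell\le C\,(\theta w)^{r-n}w^{n-r-1}\ell .$$
So $\ell\ge c\,\theta^nw$, with $c$ independent of $\kappa$.

The mean of a non-negative linear function on an $n$-dimensional convex body is at least $1/(n+1)$ of its maximum. Hence $\langle a_s\rangle\ge c\,\theta^nw\bar k$ for large $k$. On the other hand $\langle a_0\rangle\le2n\kappa\,\theta^nw\bar k$. For $\kappa$ small, $(*)$ gives $\delta\le C/(\theta^nw)$, as required. ∎

## §2. Prime divisors

The first lemma says that a divisor with very negative normal bundle occurs with large multiplicity in every Wronskian.

**Lemma (2.1).** *Let $E$ be a prime divisor with*
$$-E^2\cdot\alpha^{n-2}\ge160(n+2)\,\varepsilon^{-1}\deg E.$$
*Then $\alpha-c\,\varepsilon E$ is pseudo-effective, where $c=c(n)>0$.*

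*Proof.* Take $k$ large and $s=\lfloor\varepsilon\bar k/2\rfloor$. The map $H^0(kL)\otimes\mathcal O_X\to\mathcal J:=J^s(kL)$ is generically surjective. Since $K_X$ is trivial, $\det\mathcal J=NkL$, where $N=\binom{s+n}n$.

Let $\ell$ be the length of the cokernel at the generic point of $E$. It is the least order along $E$ of the maximal minors, so $N\bar k\alpha-\ell E$ is effective. It suffices to prove $\ell\ge cs^{n+1}$ for large $k$.

*Step 1. Restriction to a surface.* Let $S$ be a surface cut out by $n-2$ very general members of $|L|$. Put $\Gamma=E\cap S$. This is an integral curve, and along it the cokernel still has length $\ell$.

Blow up singular points, of multiplicities $m_p\geq 2$, until the strict transform $\Gamma'\subset S'$ is smooth. Put
$$a_0=\alpha\cdot\Gamma,\qquad b=-\Gamma'^2=-\Gamma^2+\sum m_p^2 .$$
By hypothesis $b\ge160(n+2)a_0/\varepsilon$.

Let $V$ be the pull-back of $\Omega^1_X$ to $\Gamma'$. Let $\lambda_1\ge\dots\ge\lambda_n$ be its Harder–Narasimhan slopes, with multiplicities, and put $\lambda=\max|\lambda_j|$. We have $\sum\lambda_j=0$.

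By Bertini's theorem, $\Gamma'$ is also a complete intersection in the smooth locus of the normalisation $\tilde E$. Comparing the adjunction formulas on $\tilde E$ and on $S$ gives
$$K_{\tilde E}\cdot\Gamma'=\Gamma^2-\sum m_p(m_p-1)\le-b/2 .$$
The kernel of the generically surjective map $V\to\Omega^1_{\tilde E}|_{\Gamma'}$ is thus a line bundle of degree at least $b/2$. Hence $\lambda\ge b/2$.

*Step 2. A quotient of negative degree.* Near a point of $\Gamma'$, the pull-back of $J^s(\mathcal O_X)$ to $S'$ is the algebra
$$\mathcal O_{S'}[\xi_1,\dots,\xi_n]/(\xi)^{s+1}.$$
Here the $\xi_j$ lie in the augmentation ideal and lift a frame of $V$ adapted to the Harder–Narasimhan filtration. Let $z$ be a local equation of $\Gamma'$.

Give $z$ weight $80$, and give $\xi_j$ weight $w_j=4+\lambda_j/\lambda\in[3,5]$. The resulting filtration by ideals is independent of the choices, because the monomials $z\xi_i$ and $\xi_i\xi_j$ have weight at least $6$.

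The pull-back of $\mathcal J$ is an invertible module over this algebra. Let $\mathcal T$ be its quotient by the part of weight at least $u:=3s$. The associated graded sheaf of $\mathcal T$ is a direct sum of semistable bundles on $\Gamma'$. Each monomial $z^i\xi^a$ of weight less than $u$ contributes rank one and slope
$$\bar ka_0+ib+\textstyle\sum_{j=1}^na_j\lambda_j .$$

For a coherent sheaf supported on $\Gamma'$, define the rank as the generic length, and the degree as $\chi-\operatorname{rank}\cdot\chi(\mathcal O_{\Gamma'})$. Both are additive.

Counting lattice points in a simplex gives $\operatorname{rank}\mathcal T\ge cs^{n+1}$, and the mean slope of $\mathcal T$ is
$$\bar ka_0+\frac u{n+2}\Big(\frac b{80}+\sum_j\frac{\lambda_j}{w_j}\Big)+o(k).$$
For large $k$ we have
$$\sum_j\frac{\lambda_j}{w_j}=-\sum_j\frac{\lambda_j^2}{4\lambda w_j}\le-\frac\lambda{20},\qquad\frac b{80}\le\frac\lambda{40},\qquad\bar ka_0\le\frac{u\lambda}{80(n+2)} .$$
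So the mean slope is at most $-u\lambda/(100(n+2))$, and all slopes lie in $[-u\lambda,u\lambda]$.

*Step 3. Conclusion.* Let $\mathcal T'\subset\mathcal T$ be the $\mathcal O_{S'}$-submodule generated by $H^0(kL)$. Its corank $e$ is at most $\ell$.

The graded pieces of its $z$-adic filtration are quotients of $H^0(kL)\otimes\mathcal O_{\Gamma'}(-i\Gamma')$. Hence $\deg\mathcal T'\ge0$. The filtration induced by the weights gives $\deg\mathcal T'\le\deg\mathcal T+eu\lambda$. Therefore
$$\ell\ge e\ge\frac{\operatorname{rank}\mathcal T}{100(n+2)}\ge cs^{n+1}.\qquad∎$$

**Lemma (2.2).** *Let $\Lambda\ge1$, and let $E$ be a prime divisor with $\deg E\le1$ and $-E^2\cdot\alpha^{n-2}\le\Lambda\deg E$. Then $\alpha-tE$ is big for $t=1/(n2^n\Lambda)$.*

*Proof.* Fujita approximation and the Khovanskii–Teissier inequality on $E$ give
$$\operatorname{vol}_E\big((\alpha-sE)|_E\big)\le(1+s\Lambda)^{n-1}\deg E\le2^{n-1}\qquad(0\le s\le t).$$
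As long as $\alpha-sE$ is big, the derivative of its volume is $-n$ times the restricted volume along $E$ [BFJ], [LM]. The restricted volume is at most the volume on $E$. So the volume of $\alpha-sE$ drops by at most $1/2$ on $[0,t]$. ∎

**Corollary (2.3).** *Under (S) there is $C=C(n,R)$ such that every prime divisor $E$ satisfies $|E|\le C$ or $\|E\|\le C\deg E$.*

*Proof.* Put $\Lambda=160(n+2)R$. If $-E^2\alpha^{n-2}\ge\Lambda\deg E$, apply (2.1). Otherwise apply (2.2) when $\deg E\le1$. In the remaining case $\|E\|^2\le(2+\Lambda)(\deg E)^2$. ∎

We call $E$ *short* if it satisfies the first alternative. The last lemma of this section is needed only for (0.2).

**Lemma (2.4).** *Every prime divisor $E$ satisfies*
$$-(n+1)E^2\cdot\alpha^{n-2}\le2n\,c_2(X)\cdot\alpha^{n-2}+n(\deg E)^2.$$

*Proof.* Let $\mathcal E$ be the kernel of $T_X\to\mathcal O_E(E)$, and let $Z\geq 0$ be the codimension two cycle of the cokernel. Then $c_1(\mathcal E)=-E$, and the discriminant of $\mathcal E$ is
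$$\Delta(\mathcal E)=2n\,c_2(X)+(n+1)E^2-2nZ.$$
By semistability of $T_X$, the Harder–Narasimhan slopes of $\mathcal E$ lie in $[-\deg E,0]$. Now apply Bogomolov's inequality for torsion-free sheaves in the form of [La, Theorem 5.1]:
$$\Delta(\mathcal E)\cdot\alpha^{n-2}+n^2(\mu_{\max}-\mu)(\mu-\mu_{\min})\ge0 .\qquad∎$$

## §3. Comparison of the two norms

**Proposition (3.1).** *Assume (S), and let $\mathcal S\subset N^1(X)_{\mathbb R}$ be the span of the short prime divisors. Then for every class $\eta$,*
$$\inf_{\sigma\in\mathcal S}|\eta-\sigma|\le C\|\eta\| .$$

*Proof. Step 1. Duality.* By the Hahn–Banach theorem it suffices to prove
$$|(\xi_+-\xi_-)\cdot\eta|\le C\|\eta\|$$
whenever $\xi_\pm$ are non-negative on the pseudo-effective cone, $\xi_\pm\cdot\alpha\le1$, and $\xi_+-\xi_-$ vanishes on $\mathcal S$.

Maximise the volume on the compact set of pseudo-effective $\beta$ with $(\xi_\pm+\alpha^{n-1})\cdot\beta=1$. The maximum is attained at a big class $\beta_\pm$.

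Since $K_X$ is trivial, $\beta_\pm$ has a minimal model [BCHM]. Let $p:Y\to X$ be a resolution dominating both models, and let $P_\pm$ be the nef positive parts of $p^*\beta_\pm$. Neither model extracts divisors, so $P_\pm^{n-1}\cdot F=0$ for every $p$-exceptional divisor $F$.

The differential of the volume at $\beta_\pm$ is $n\,p_*P_\pm^{n-1}$ [BFJ]. After rescaling $\beta_\pm$ we therefore have
$$p_*P_\pm^{n-1}=\xi_\pm+\alpha^{n-1}.$$
In particular $P_\pm^{n-1}\cdot p^*\alpha\le2$, and the Khovanskii–Teissier inequality gives $P_\pm^n\le4$. It follows that
$$P_\pm\cdot p^*\alpha^{n-1}\le\beta_\pm\cdot(\xi_\pm+\alpha^{n-1})=P_\pm^n\le4 .$$

Let $\mathcal V\subset N^1(Y)_{\mathbb R}$ be spanned by $p^*\mathcal S$ and the $p$-exceptional divisors. The curve class $P_+^{n-1}-P_-^{n-1}$ vanishes on $\mathcal V$. It is thus enough to find $\zeta\in p^*\eta+\mathcal V$ with
$$|\zeta\cdot P_\pm^{n-1}|\le C\|\eta\| .$$

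*Step 2. Mixed Hodge norms.* Let $a$ be the sum of $p^*\alpha$ and a very small ample class. Put $\gamma=a+P_++P_-$. Let $\mathcal B$ be the set of classes $b$ such that $b-a$ and $\gamma-b$ are nef. By Step 1 and the Khovanskii–Teissier inequality, every product of $n$ classes of $\mathcal B$ lies in $[1,C]$.

For a product $M$ of $n-2$ classes of $\mathcal B$, put
$$\langle u,v\rangle_M=\frac{2(uaM)(vaM)}{a^2M}-uvM .$$
By the Hodge index theorem this is a Euclidean product. We have $|uvM|\le\|u\|_M\|v\|_M$, and $\|u\|_M\le\sqrt2\,(uaM)$ for nef $u$.

Replacing $a$ in this definition by another $b\in\mathcal B$ changes the norm by a bounded factor. Indeed, the two norms differ by a Lorentz boost whose hyperbolic cosine is $abM/\sqrt{(a^2M)(b^2M)}\le C$.**Claim (3.2).** *Let $T$ be a product of $n-3$ classes of $\mathcal B$, and let $b,b'\in\mathcal B$. If $\zeta^2(C_1b-b')T\le C_2\|\zeta\|_{bT}^2$, then $\|\zeta\|_{b'T}\le C\|\zeta\|_{bT}$, where $C$ also depends on $C_1$ and $C_2$.*

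Indeed, $|\zeta bb'T|\le\|\zeta\|_{bT}\|b'\|_{bT}\le C\|\zeta\|_{bT}$, and
$$-\zeta^2b'T=\zeta^2(C_1b-b')T-C_1\zeta^2bT\le(C_1+C_2)\|\zeta\|^2_{bT}.$$
These two estimates bound the norm for $b'T$ formed with $b$ in place of $a$. This proves the claim.

*Step 3. From $a$ to $\gamma$.* Put $M_j=\gamma^ja^{n-2-j}$. We prove by induction on $j\le n-2$ that, for **every** $\eta\in N^1(X)_{\mathbb R}$,
$$\min_{\zeta\in p^*\eta+\mathcal V}\|\zeta\|_{M_j}\le C\|\eta\| .\tag{$\mathrm I_j$}$$
For $j=0$ this holds because $a$ is close to $p^*\alpha$.

Assume $(\mathrm I_j)$ for some $j<n-2$, and write $M=M_j=aT$. Let $\zeta$ attain the minimum. Then $\zeta$ is orthogonal to $\mathcal V$ for $\langle\ ,\ \rangle_M$. We assert that every prime divisor $F$ on $Y$ satisfies
$$|\langle\zeta,F\rangle_M|\le C\|\zeta\|_M\,(Fa^2T).$$

If $F$ is exceptional, or is the strict transform of a short divisor, the left side is zero. Otherwise $F$ is the strict transform of a divisor $E$ with $\|E\|\le C\deg E$, by (2.3). Applying $(\mathrm I_j)$ to $E$ gives a class $F'\in F+\mathcal V$ with
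$$\|F'\|_M\le C\deg E\le C\,Fa^2T .$$
Since $\langle\zeta,F\rangle_M=\langle\zeta,F'\rangle_M$, the assertion follows.

By the definition of the product, we get $|\zeta aFT|\le C\|\zeta\|_M(Fa^2T)$. The Hodge index theorem on $F$ now gives
$$\zeta^2FT\le\frac{(\zeta aFT)^2}{a^2FT}\le C\|\zeta\|^2_M\,(Fa^2T).$$
The two outer expressions are linear in $F$. The inequality between them therefore holds for every pseudo-effective class $F$.

By Siu's criterion, $C_1a-\gamma$ is pseudo-effective for $C_1=n(\gamma a^{n-1})/a^n\le C$. Claim (3.2), with $b=a$ and $b'=\gamma$, yields $(\mathrm I_{j+1})$.

*Step 4. From $\gamma$ to $P_\pm$.* Fix $\zeta\in p^*\eta+\mathcal V$ with $\|\zeta\|_{\gamma^{n-2}}\le C\|\eta\|$. For $b\in\mathcal B$ the class $F=2\gamma-b$ is ample. For any $T$ as in (3.2) we therefore have
$$\zeta^2FT\le\frac{(\zeta\gamma FT)^2}{\gamma^2FT}\le C\|\zeta\|^2_{\gamma T}.$$
So (3.2) allows us to replace the factors $\gamma$ by $b$ one at a time, without changing $\zeta$. Hence $|\zeta b^{n-1}|\le C\|\eta\|$ for all $b\in\mathcal B$.

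Take $b=a+tP_\pm$ with $0\le t\le1$. The polynomial $\zeta(a+tP_\pm)^{n-1}$ is bounded by $C\|\eta\|$ on $[0,1]$. Its coefficient $\zeta P_\pm^{n-1}$ of $t^{n-1}$ then satisfies a bound of the same form. ∎

**Corollary (3.3).** *Under (L) and (S), there is a basis $e_1,\dots,e_\rho$ of $N^1(X)_{\mathbb R}$ consisting of integral classes with $|e_j|\le C$.*

*Proof.* Choose a basis of $\mathcal S$ consisting of short divisors. By (3.1), each class furnished by (L) differs by an integral combination of these divisors from a class whose norm $|\cdot|$ is at most $C$. The modified classes and the chosen divisors together span $N^1(X)_{\mathbb R}$. ∎

## §4. Boundedness and the cone conjecture

We use the following known results.

**Theorem (4.1).** *Let $Z$ be a projective $n$-fold with canonical singularities and $K_Z\sim0$. Let $N$ be a nef and big $\mathbb Q$-Cartier integral divisor.*

1. *$|m_0N|$ is birational for some $m_0=m_0(n)$.*
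2. *If $N$ is ample and $N^n\le v$, then $rN$ is very ample for some $r=r(n,v)$.*
3. *In the situation of (2), there is $t=t(n,v)>0$ such that $(Z,tG)$ is log canonical for every effective $G\sim_{\mathbb R}N$.*

Part (1) is [Bi2, Corollary 1.4]. In (2), $Z$ is bounded by [Bi2, Corollary 1.6], so the Cartier index of $N$ is bounded by [HJ]. One concludes by Kollár's effective base point freeness and Castelnuovo–Mumford regularity. Part (3) then follows from [Bi1, Theorem 1.8].

By passing to a minimal model, (1) applies to every big line bundle on a Calabi–Yau manifold.

*Proof of (0.1). Step 1. Big divisors surrounding $\alpha$.* Take $e_j$ and $C$ as in (3.3), and put $q=4\rho C$. Write
$$q\alpha=D_0+\sum t_je_j,$$
with $D_0$ integral and $|t_j|\le1/2$. The $2\rho$ integral classes $D_0\pm\rho e_j$ lie between $q\alpha/2$ and $3q\alpha/2$. Moreover
$$q\alpha=\sum_{j,\pm}\frac{1\pm t_j}{2\rho}\,(D_0\pm\rho e_j).$$
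By (4.1)(1), their $m_0$-th multiples are represented by effective divisors $B_1,\dots,B_{2\rho}$. Put $N=\sum B_l$. Then $C^{-1}\alpha\le N\le C\alpha$.

*Step 2. A uniform threshold.* Let $X'$ be a $\mathbb Q$-factorial minimal model of $N$, and let $Z$ be its ample model. Both are canonical and crepant birational to $X$. Parts (2) and (3) of (4.1) apply to $(Z,N_Z)$.

Take a common resolution $p:Y\to X$, $p':Y\to X'$. Let $\alpha',N'$ be the push-forwards to $X'$. Since $\alpha$ is nef, the negativity lemma gives $p^*\alpha\le p'^*\alpha'$. Hence
$$p^*N\le C\,p'^*\alpha'\le C^2p'^*N' .$$
So $p^*N$ is contained in the pull-back of an effective divisor $G\sim_{\mathbb R}(C^2+1)N_Z$. It follows that $(X,tN)$ is log canonical for a rational number $t=t(n,R)>0$.

For $x$ in the cube $Q=[t/(8\rho),\,t/2]^{2\rho}$, put $\Delta(x)=\sum x_lB_l$. Since $X$ is smooth, the pair $(X,\Delta(x))$ is canonical, with coefficients at most $1/2$. By Step 1, there is $x^*\in Q$ such that $\Delta(x^*)$ is numerically proportional to $\alpha$.

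*Step 3. Finiteness of models.* Let $W$ be a log resolution of $(Z,N_Z)$. Every prime divisor of $X$ has discrepancy zero over $Z$, so it appears on $W$. Thus $W\dashrightarrow X$ is a birational contraction.

Let $\Delta_W(x)$ be the strict transform of $\Delta(x)$. Since $(X,\Delta(x))$ is canonical, $K_W+\Delta_W(x)$ is big for all $x\in Q$. For $x=x^*$ its ample model is $X$.

The pairs $(Z,N_Z)$ are bounded, and the coefficients of the $B_l$ are at most $1/t$. After stratification and finite base change, we may therefore take $W$, with the strict transforms of the $B_l$, to be a fibre of one of finitely many log smooth families.

Log canonical volumes are constant in such a family [HMX, Theorem 1.8]. So the adjoint divisors for $x\in Q$ are big over the base. Bigness allows us to move an ample divisor into the boundary and apply [BCHM, Corollary 1.1.5]. It divides $Q$ into finitely many relatively open rational polytopes, on each of which the relative ample model is constant.

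Over a dense open subset of the base, these models restrict to the ample models of the fibres. We treat the complement by Noetherian induction. Choose a rational point in each of the finitely many polytopes so obtained.

One of these points, say $x'$, gives the same ample model of $W$ as $x^*$. Thus $\Delta(x')$ is ample on $X$. Clearing the bounded denominator of $x'$ gives the required line bundle $A$. Since $A^n\le C^n$, Matsusaka's theorem gives boundedness. ∎

**Lemma (4.2).** *If the class $D$ in (1.4) has zero positive part in its divisorial Zariski decomposition, then $X$ is of quotient type.*

*Proof.* We have $D\sim_{\mathbb R}N$, where $N$ is the negative part of $D$. For a small ample $\mathbb Q$-class $H$, every component of $N$ occurs in the negative part of $D+H$. A minimal model $Z$ of $D+H$ therefore contracts all these components.

The variety $Z$ is canonical with $K_Z\sim0$. The sheaf $\mathcal F$ induces a subsheaf of $T_Z$ of intermediate rank with $c_1\equiv0$.

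By [HP], a quasi-étale cover of $Z$ is a product of an abelian variety with irreducible Calabi–Yau and irreducible symplectic varieties. The irreducible factors have stable tangent sheaves [GGK]. The tangent sheaf of the cover is not stable, so the cover is not a single irreducible factor. ∎

*Proof of (0.2).* Suppose that $(X_i,\alpha_i)$ satisfy the hypotheses and that $\varepsilon(\alpha_i)\to0$. By (L), (T) and Mahler's theorem, after passing to a subsequence we can identify the lattices with $\mathbb Z^\rho$ so that the Hodge norms converge to a Euclidean norm. We may also assume that the functionals $\deg_i$, which have norm one, converge to $\deg_\infty$. Let $\mathcal U$ be the real span of the integral vectors killed by $\deg_\infty$.

By (2.4), every prime divisor satisfies $\|E\|^2\le C(1+(\deg_iE)^2)$. Those of degree at most one thus have classes in a fixed finite set. So there is $C'$ such that, for large $i$, each prime divisor on $X_i$ either has class in $\mathcal U$ or satisfies
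$$\|E\|\le C'\deg_iE .$$
A movable class $P$ satisfies $\|P\|\le\sqrt2\deg_iP$, because $P^2\alpha_i^{n-2}\ge0$. We take $C'\ge\sqrt2$.

Let $D_i$ be given by (1.4), so that $\deg_iD_i\to0$. Write $D_i=U_i+V_i$, where $U_i$ collects the components of the negative part with class in $\mathcal U$. Then
$$\|V_i\|\le C'\deg_iV_i\le C'\deg_iD_i\longrightarrow0 .$$
Since $D_i$ is integral and $\mathcal U$ is rational, $D_i\in\mathcal U$ for large $i$. Hence $V_i\in\mathcal U$ as well.

But $\deg_i|_{\mathcal U}\to0$, so the first inequality forces $V_i=0$ for large $i$. The positive part of $D_i$ therefore vanishes, and (4.2) gives a contradiction. ∎

*Proof of (0.3).* The signature condition implies $h^{2,0}=0$. So $N^1(X)_{\mathbb R}=H^2(M,\mathbb R)$, with the same lattice. Also $c_2(X)=-p_1(M)/2$. After normalisation, (L) and (T) therefore hold on $\Sigma$ with one $R$. Apply (0.2) and (0.1). ∎

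*Proof of (0.4).* (I) Assume (1). The normalised classes of $\Pi$ form a compact subset of the big cone. On this subset, the Hodge norms of a fixed integral basis are bounded. Moreover $\alpha-H$ is big there for a fixed small ample class $H$, which gives $\varepsilon(\alpha)\ge\varepsilon(H)>0$. Both conditions are invariant under $\operatorname{Aut}(X)$, so (2) follows.

Assume (2). By (0.1) and [Se], every $\alpha\in\Omega$ is, up to an automorphism, between $C^{-1}A$ and $CA$ for one of finitely many ample classes $A$. Such classes form a compact subset of the big cone, which lies in a rational polytope of big classes. By [BCHM], the intersection of this polytope with the nef cone is a rational polytope. It spans the required cone $\Pi$.

(II) By (4.1)(1) and the Khovanskii–Teissier inequality, every big integral class has degree at least $1/m_0$. If $\varepsilon(\alpha)$ were small enough, the class $D$ of (1.4) would therefore not be big. By hypothesis it would have zero positive part, contrary to (4.2). Thus (S) holds uniformly.

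If (L) also holds uniformly, then by (I) the translates of a rational polyhedral cone cover the ample cone. Morrison's conjecture follows from [Lo, Proposition 4.1 and Application 4.14].

Conversely, the edges of a rational polyhedral fundamental domain are spanned by non-zero integral nef classes. These are big by hypothesis, so (I) gives (L). ∎

## §5. Calabi–Yau manifolds of Type A

*Proof of (0.5).* Write $X=A/G$ with $G$ acting freely, and put $V=H^0(A,\Omega^1_A)$. Every $g\in G$ has eigenvalue $1$ on $V$, since otherwise it would have a fixed point.

If $W\subsetneq V$ is a subrepresentation, the hypothesis on forms gives
$$\frac1{|G|}\sum_{g\in G}\det(1-g\,|\,W)=\sum_p(-1)^p\dim(\wedge^pW)^G=1 .$$
So some $g$ has no eigenvalue $1$ on $W$.

Decompose $V=U_1\oplus\dots\oplus U_r$ into irreducible representations. Having eigenvalue $1$ is preserved by Galois conjugation. If $U_i$ were conjugate to $U_j$ for some $i\ne j$, every $g$ would have eigenvalue $1$ on the sum with $U_i$ omitted. This contradicts the previous paragraph. Hence the $U_j$ are pairwise non-conjugate.

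The isotypic components of $H^1(A,\mathbb Q)$ are sub-Hodge structures. They therefore give $G$-equivariant quotients $A\to A_j$ with $H^0(A_j,\Omega^1_{A_j})=U_j$.

By Schur's lemma, $\rho(X)=r\le n$, and the invariant semi-positive Hermitian forms make up a simplicial cone. Its $j$-th edge is spanned by the pull-back of an ample class under $X\to A_j/G$, and so is semi-ample.

Finally, $\operatorname{Aut}(X)$ permutes the primitive generators of the edges. It fixes their sum, which is ample. Since $h^0(T_X)=h^0(\Omega_X^{n-1})=0$, the group is finite. ∎
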